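\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Generating Hamiltonian maps by shears, without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berger and Turaev that horizontal and vertical shears generate a dense subgroup of the group of analytic Hamiltonian maps of the torus. We show that every trigonometric polynomial is exactly a finite sum of Hamiltonians whose flow maps are products of at most three shears, and then apply Euler's method once.
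\end{abstract}

\section{Statement of the result}

Put $\T^n=\R^n/\Z^n$ and $V=\T^n\times\T^n$, with coordinates $x=(q,p)$. A function $K$ on $V$ determines the vector field $X_K=(\partial_pK,-\partial_qK)$, whose time-$s$ map is written $\phi^s_K$.

We treat functions on $V$ as periodic functions on $\R^{2n}$, and we identify flow maps with their lifts to $\R^{2n}$. For $\rho>0$, let
\[V_\rho=\{x\in\C^{2n}:|\Im x|<\rho\},\qquad \|g\|_\rho=\sup_{V_\rho}|g|,\]
where $|\cdot|$ is the Euclidean norm. Convergence $g_j\to g$ in the $C^\omega$-topology means that, for a single $\rho>0$, the limit $g$ and all but finitely many $g_j$ extend holomorphically to $V_\rho$, and $\|g_j-g\|_\rho\to0$. The group $\Ham^\omega(V)$ consists of the maps $x(0)\mapsto x(1)$ defined by the equations
\begin{equation}\label{ode}
\dot x=X_{H_t}(x),\qquad 0\le t\le1,
\end{equation}
where $t\mapsto H_t$ is a continuous path in $C^\omega(V,\R)$. The group $\Ham^\infty(V)$ is defined likewise.

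Functions $\tau,v\in C^\omega(\T^n,\R)$ give two kinds of elements of $\Ham^\omega(V)$:
\begin{itemize}
\item the \emph{horizontal shear} $T_\tau(q,p)=(q+\nabla\tau(p),\,p)$, generated by $\tau(p)$;
\item the \emph{vertical shear} $S_v(q,p)=(q,\,p-\nabla v(q))$, generated by $v(q)$.
\end{itemize}
Unless stated otherwise, a \emph{shear} is a map of one of these two kinds.

\begin{theorem*}[Main; Berger--Turaev \cite{BT}]
Shears generate a dense subgroup of $\Ham^\omega(V)$. More precisely, for each $f\in\Ham^\omega(V)$ there are $\delta>0$ and finite compositions of shears $F_1,F_2,\dots$ such that $f$ and all the $F_j$ extend holomorphically to $V_\delta$ and $\|F_j-f\|_\delta\to0$.
\end{theorem*}

Truncating the Fourier series of a smooth Hamiltonian gives the smooth case, as in \cite{BT}.

\begin{corollary}
Shears generate a dense subgroup of $\Ham^\infty(V)$.
\end{corollary}

The proof also recovers the version of \cite{BT} for families of maps of $V$. Let $\mathcal P_1$ be a compact space and $\mathcal P_2$ a compact real-analytic manifold. Call a family of functions or maps on $V$, indexed by $\mu=(\mu_1,\mu_2)\in\mathcal P_1\times\mathcal P_2$, \emph{regular} if it extends holomorphically in $(\mu_2,x)$ to a fixed complex neighborhood of $\mathcal P_2\times V$, and the extension is jointly continuous in all the variables (including time, if present).

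\begin{corollary}\label{para}
Let $(f_\mu)$ be generated by a regular family of Hamiltonians $(H_{\mu,t})$. Then $(f_\mu)$ is a limit of regular families of compositions of shears, uniformly on the product of $\mathcal P_1$ with a complex neighborhood of $\mathcal P_2\times V$.
\end{corollary}

\begin{remark}
The proof works for arbitrary periods in $q$ and in $p$. So it also covers the tori of large period from which \cite{BT} deduces approximation on compact subsets of $\T^n\times\R^n$ and $\R^{2n}$.
\end{remark}

The smooth case on $\R^{2n}$ is due to Turaev \cite{T}. On the torus, Berger and Turaev first show that the Hamiltonians whose flows lie in a closed subgroup form a Lie algebra. This takes one limiting process for sums and another, based on a second-order expansion of commutators, for brackets. They then express trigonometric polynomials through double Poisson brackets, extend both steps to families, and reach time-dependent Hamiltonians by a third discretization. The later works known to us either adapt this scheme \cite{DS} or, in the holomorphic setting and with more generators, also proceed by brackets \cite{AH}.

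We replace the Lie algebra by an exact identity, Proposition~\ref{split}, which comes down to $\sin(\theta+a)-\sin(\theta-a)=2\cos\theta\sin a$. The approximation of $f$ can then be written down at once. We need no brackets, commutators or closed subgroups, and we pass through neither the autonomous case nor the parametric one. What we keep from \cite{BT} is Fourier truncation and one discretization estimate, which is the classical convergence proof for Euler's method.

Splitting a Hamiltonian into explicitly solvable pieces is an old idea. For polynomials on $\R^{2n}$, see Feng and Wang \cite{FW} and the kick factorization of \cite{DGR}. There the pieces are made into shears by linear changes of coordinates. This is not possible here, because a nontrivial linear automorphism of the torus is not homotopic to the identity, and so is not a product of shears. On $\T^2$, Zentner \cite{Z} and Sivek and Zentner \cite{SZ} combine Fourier series with splitting, but they allow shears in all rational directions. We conjugate by nonlinear shears. The use of conjugation in place of brackets is familiar from control theory \cite{S}, and our use of $\arcsin$ imitates the standard proof that a unital $C^*$-algebra is spanned by its unitaries. We have not found Proposition~\ref{split} in the literature.

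\section{Proof of the main theorem}

Given $\rho>0$, let $\mathcal O$ be the real vector space of those $v\in C^\omega(\T^n,\R)$ which extend holomorphically to $\{|\Im q|<2\rho\}$. Call a Hamiltonian \emph{elementary} if it has one of the forms
\[K=v(q)\qquad\text{or}\qquad K=\tau\big(p+\nabla v(q)\big),\]
where $v\in\mathcal O$ and $\tau$ is a real trigonometric polynomial. Since $\tau$ is entire, $K$ is holomorphic on $V_{2\rho}$.

In the first case $\phi^s_K=S_{sv}$. In the second case, put $P=p+\nabla v(q)$. Hamilton's equations read $\dot q=\nabla\tau(P)$ and $\dot p=-D^2v(q)\,\dot q$, so $\dot P=0$ and
\[\phi^s_K=S_v\circ T_{s\tau}\circ S_{-v}.\]
Thus \emph{each flow map of an elementary Hamiltonian is a composition of at most three shears.}

\begin{proposition}\label{split}
For any $\rho>0$, every real trigonometric polynomial on $V$ is a finite sum of elementary Hamiltonians.
\end{proposition}

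\begin{proof}
Write $e_m(q)=e^{2\pi i\,m\cdot q}$. It is enough to express each $e_m(q)e_k(p)$, with $m,k\in\Z^n$, as a complex linear combination of elementary Hamiltonians, since we can then take real parts. This is clear for $k=0$. Fix $k\ne0$, and let $\mathcal A$ be the set of finite complex linear combinations of the functions
\[E_v(q)=e^{2\pi i\,k\cdot\nabla v(q)},\qquad v\in\mathcal O.\]
The real and imaginary parts of $E_v(q)e_k(p)=e_k(p+\nabla v(q))$ are elementary. So we only have to show that $e_m\in\mathcal A$ for all $m$.

Suppose that $k\cdot m\ne0$, and put $\eta=e^{-4\pi\rho|m|}$. On the strip $|\Im z|<2\rho|m|$ we have $|\eta\sin2\pi z|<1$, so the function
\[u(z)=\int_0^z\arcsin(\eta\sin2\pi\zeta)\,d\zeta\]
is holomorphic there, and it is real on $\R$. The integrand is odd and $1$-periodic, so it has zero mean and $u$ is $1$-periodic. Hence, for $\alpha\in\R$, the function $v(q)=u(m\cdot q+\alpha)/(2\pi\,k\cdot m)$ belongs to $\mathcal O$, and
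\[E_v-E_{-v}=2i\sin\big(u'(m\cdot q+\alpha)\big)=2i\eta\,\sin2\pi(m\cdot q+\alpha).\]
The choices $\alpha=0$ and $\alpha=1/4$ give the sine and the cosine of $2\pi\,m\cdot q$, so $e_m\in\mathcal A$.

Suppose that $k\cdot m=0$, and pick $\ell\in\Z^n$ with $k\cdot\ell\neq0$. By the first case, $e_{m+\ell}$ and $e_{-\ell}$ lie in $\mathcal A$. As $E_vE_w=E_{v+w}$, the space $\mathcal A$ is closed under products, so it contains $e_m=e_{m+\ell}\,e_{-\ell}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $f$ be defined by \eqref{ode}, and write $X_t=X_{H_t}$.

\emph{Choice of the neighborhood.} There are $\rho,C>0$ such that every $H_t$ extends holomorphically to $V_{2\rho}$ with $\|H_t\|_{2\rho}\le C$. Indeed, otherwise for each $j$ this would fail at some time $t_j$ with $\rho=1/j$ and $C=j$, and a convergent subsequence of $(t_j)$ would contradict the continuity of $t\mapsto H_t$.

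The Fourier coefficients $c_\xi(t)$, $\xi\in\Z^{2n}$, of $H_t$ are continuous in $t$, and a shift of contour gives $|c_\xi(t)|\le Ce^{-4\pi\rho|\xi|}$. So the Fourier series of $H_t$ and each of its $x$-derivatives converge uniformly on $[0,1]\times V_\rho$. In particular, on this set $X$ is bounded, uniformly continuous, and $L$-Lipschitz in $x$ for some $L$.

Solutions of \eqref{ode} with real initial data stay real. By continuous dependence on initial data and compactness of $V$, there is $\delta>0$ such that the solutions starting in $V_\delta$ exist and stay in $V_{\rho/2}$ for $0\le t\le1$. They define the holomorphic extension of $f$ to $V_\delta$.

\emph{The approximation.} Let $0<\eps\le e^{-L}\rho/4$. Truncate the Fourier series of $H_t$, and apply Proposition~\ref{split} to each of the finitely many sines and cosines that remain. This gives elementary Hamiltonians $K_1,\dots,K_R$, independent of $t$, and a continuous map $a=(a_1,\dots,a_R):[0,1]\to\R^R$ such that
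\begin{equation}\label{trunc}
\sup_{0\le t\le1}\Big\|X_t-\sum_{r=1}^Ra_r(t)X_{K_r}\Big\|_\rho<\frac\eps2 .
\end{equation}
Consider the maps
\[\Psi_s=\phi^{s_R}_{K_R}\circ\dots\circ\phi^{s_1}_{K_1},\qquad s=(s_1,\dots,s_R).\]
For real $s$, the map $\Psi_s$ of $V$ is a composition of at most $3R$ shears. The fields $X_{K_r}$ are periodic and holomorphic on $V_{2\rho}$. Hence $\Psi_s(x)-x$ extends to a bounded holomorphic function of $(s,x)$, for $s$ in a small ball around $0\in\C^R$ and $x\in V_\rho$. Its expansion at $s=0$ is
\begin{equation}\label{taylor}
\Psi_s=\id+\sum_{r=1}^Rs_rX_{K_r}+O(|s|^2),\qquad\text{uniformly on }V_\rho .
\end{equation}
Now put
\[g_j=\Psi_{a(j/N)/N}\quad(0\le j<N),\qquad F=g_{N-1}\circ\dots\circ g_0 .\]
On $V$, the map $F$ is a composition of at most $3RN$ shears. By \eqref{trunc} and \eqref{taylor}, for all large $N$ we have
\begin{equation}\label{step}
\Big\|g_j-\id-\frac1NX_{j/N}\Big\|_\rho\le\frac\eps N,\qquad 0\le j<N.
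\end{equation}
Lemma~\ref{euler} below then shows that, for large $N$, the composition $F$ is defined on $V_\delta$, hence holomorphic there, and $\|F-f\|_\delta\le2e^L\eps$. Since $\delta$ and $L$ were fixed before $\eps$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{para}]
Run the same proof for $\mu\in\mathcal P_1\times U$, where $U$ is a small compact complex neighborhood of $\mathcal P_2$. By compactness, $\rho$, $C$, $L$, and the bound and modulus of continuity of $X$ can be taken independent of $\mu$. So can $\delta$, after shrinking $U$, by continuous dependence on parameters. For each $\eps$, the same $K_1,\dots,K_R$ and the same $N$ then serve for all $\mu$. The parameter enters $F$ only through the $a_r$. These are sine and cosine coefficients of $H_{\mu,t}$, so they are continuous, holomorphic in $\mu_2$, and real for $\mu_2\in\mathcal P_2$. Finally, \eqref{taylor} holds for complex $s$, and Lemma~\ref{euler} does not require $X$ to be real.
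\end{proof}

\begin{remark}
Inequality \eqref{trunc} is strict, so it persists if the function $v$ in each $K_r$ is replaced by a long partial sum of its Fourier series. All the shears in the theorem can therefore be generated by trigonometric polynomials, which makes them entire.
\end{remark}

\section{A bound on compositions}

For completeness, we prove the standard error estimate for Euler's method in the form used above.

\begin{lemma}\label{euler}
Let $X:[0,1]\times V_\rho\to\C^{2n}$ be bounded, uniformly continuous, and $L$-Lipschitz in $x$, and let $0<\eps\le e^{-L}\rho/4$. Let $N$ be large enough in terms of $\eps$ and of the bound and modulus of continuity of $X$. Suppose that the maps $g_0,\dots,g_{N-1}:V_\rho\to\C^{2n}$ satisfy \eqref{step}. Then, for every solution $x:[0,1]\to V_{\rho/2}$ of $\dot x=X_t(x)$, the composition $g_{N-1}\circ\dots\circ g_0$ is defined at $x(0)$, and
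\[\big|g_{N-1}\circ\dots\circ g_0(x(0))-x(1)\big|\le2e^L\eps .\]
\end{lemma}

\begin{proof}
Put $x_j=x(j/N)$. As $X$ is bounded and uniformly continuous, for large $N$ we have
\begin{equation}\label{local}
\Big|x_{j+1}-x_j-\frac1NX_{j/N}(x_j)\Big|
\le\int_{j/N}^{(j+1)/N}\big|X_t(x(t))-X_{j/N}(x_j)\big|\,dt\le\frac\eps N .
\end{equation}
Put $y_0=x_0$ and $y_{j+1}=g_j(y_j)$. We claim that, for $0\le j\le N$, the point $y_j$ is defined and
\[|y_j-x_j|\le2\eps\,\frac jN\,e^{Lj/N}.\]
This is trivial for $j=0$. If it holds for some $j<N$, then $|y_j-x_j|\le\rho/2$, so $y_j\in V_\rho$ and $y_{j+1}$ is defined. By \eqref{step}, \eqref{local} and the Lipschitz bound,
\[|y_{j+1}-x_{j+1}|\le\Big(1+\frac LN\Big)|y_j-x_j|+\frac{2\eps}N\le2\eps\,\frac{j+1}N\,e^{L(j+1)/N}.\]
The claim follows by induction, and the case $j=N$ is the lemma.
\end{proof}

\end{document}
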